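\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\op{\overline{\pi}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Sharp conditions and universal bounds for the maximal displacement of critical branching L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the all-time maximum of a critical branching L\'evy process, and let $\op$ be the right tail of the L\'evy measure of the spatial motion. For $\alpha$-stable branching and a centered motion with a moment of order $r>2\alpha/(\alpha-1)$, Hou, Jiang, Ren and Song found the limit of $x^{2/(\alpha-1)}\P(M\ge x)$. For any centered motion of finite variance, we prove that this quantity has a finite limit if and only if $x^{2\alpha/(\alpha-1)}\op(x)$ does, and that the two limits are related by an explicit equation. More generally, the tail of $M$ is equivalent to the solution of an ordinary differential equation as soon as $r>2\alpha^2/(\alpha^2-1)$, and this exponent cannot be lowered. For an arbitrary critical offspring distribution, we give a necessary and sufficient condition for the quantiles of $M$ to be equivalent to those for branching Brownian motion. Finally, we prove two-sided quantile bounds with absolute constants, valid for every L\'evy motion and every critical offspring distribution.
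\end{abstract}

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60J80; 60G51; 60G70

\medskip
\noindent\textbf{Keywords and Phrases:} Branching L\'evy process, critical branching, maximal displacement, Wiener--Hopf factorization.

\section{Introduction and notation}

\subsection{Introduction}

A branching random walk assigns positions to the vertices of a Galton--Watson tree with offspring distribution $\{p_k:k\ge0\}$. The root sits at $0$, and every other vertex is displaced from its parent by an independent copy of a random variable $X$. In the critical case
\begin{equation}\label{crit}
\sum_{k\ge0}kp_k=1,\qquad p_1<1,
\end{equation}
the tree is finite, and so is the largest position $M$. Let $X$ be centered with variance $\eta^2$, and let $\sigma_p^2$ be the offspring variance. Lalley and Shao \cite{LS15} showed that $x^2\P(M\ge x)\to6\eta^2/\sigma_p^2$ when $\{p_k\}$ has three moments and $X$ has more than four. Leh\'ericy \cite{Le} needs only finite variances and $\P(X>x)=o(x^{-4})$.

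When $\{p_k\}$ is attracted to an $\alpha$-stable law, the exponent $2$ becomes $2/(\alpha-1)$. Under a moment condition of order $2\alpha/(\alpha-1)$ this is due to Zhang (see the accounts in \cite{AM,HZ}) and, in higher dimensions, to Hou and Zhu \cite{HZ}. Aurillard and Mourichoux \cite{AM} cover the full domain of attraction for $\alpha\in(1,2]$, under a condition which for pure power laws reads $\P(|X|>x)=o(x^{-2\alpha/(\alpha-1)})$. If the steps have a regularly varying tail with a smaller exponent, then $M$ has the tail of the largest step, by a result of Maillard \cite{Mai}. The same borderline governs the scaling limits of walks on trees conditioned on their size; see \cite{JM,Mar}.

This paper concerns the continuous-time model. Let $(\xi_t,\Pi)$ be a L\'evy process started at $0$; we also write $\Pi$ for its expectation. One particle starts from the origin. Each particle moves like $\xi$ and, at rate $\beta>0$, is replaced at its current position by a random number of children with law $\{p_k\}$. Motions, lifetimes and offspring numbers are independent. We always assume \eqref{crit}. If $N_t$ is the population at time $t$ and $X_u(t)$ is the position of $u\in N_t$, the maximal displacement is
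\[
M:=\sup_{t\ge0}\sup_{u\in N_t}X_u(t).
\]
The Brownian case goes back to Sawyer and Fleischman \cite{SF}. Hou, Jiang, Ren and Song \cite{HJRS} considered offspring distributions with
\begin{equation}\label{stable}
\lim_{n\to\infty}n^\alpha\sum_{k\ge n}p_k=\kappa\in(0,\infty),\qquad\alpha\in(1,2).
\end{equation}
For a centered motion with variance $\eta^2$ and a moment of order $r>2\alpha/(\alpha-1)$ (in the journal version, of the positive part only), they proved that
\begin{equation}\label{HJRS}
\lim_{x\to\infty}x^{\frac2{\alpha-1}}\P(M\ge x)=\left(\frac{(\alpha+1)\eta^2}{\beta\kappa(\alpha-1)\Gamma(2-\alpha)}\right)^{\frac1{\alpha-1}}.
\end{equation}
Stable motions are treated in \cite{LS16,Pr1,HJRS2} and spectrally negative ones in \cite{Pr2}. Profeta \cite{Pr3} studies non-centered motions under moment conditions, and motions whose tails vary regularly with exponent less than $2$.

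\subsection{Main results}

Our aim is to find out what happens when the assumptions behind \eqref{HJRS} are removed one after another. Let $\pi$ be the L\'evy measure of $\xi$ and put $\op(x):=\pi((x,\infty))$ and $v(x):=\P(M>x)$. For $0<u\le1$ define
\[
\psi(u):=\beta\Big(\sum_{k\ge0}p_k(1-u)^k-1+u\Big),\qquad f(u):=\frac{\psi(u)}u .
\]
We will refer to two conditions.
\begin{itemize}
\item[{\bf(H1)}] $\Pi(\xi_1)=0$ and $\eta^2:=\Pi(\xi_1^2)\in(0,\infty)$.
\item[{\bf(H2)}] $\psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$.
\end{itemize}
Under (H1) we have $\P(M\ge x)\sim v(x)$ (see the comments after Proposition \ref{blow}), and we set
\[
q(u):=\frac\eta2\int_u^1\Big(\int_0^s\psi(a)\,\d a\Big)^{-1/2}\d s,\qquad w:=q^{-1}.
\]
Then $\frac{\eta^2}2w''=\psi(w)$, $w(0)=1$ and $w(\infty)=0$. Thus $w$ is the tail of $M$ when $\xi$ is a Brownian motion with variance $\eta^2$.

\begin{thrm}\label{thm1}
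Assume (H1) and (H2).

(i) As $x\to\infty$, the ratio $v(x)/w(x)$ has a finite limit $A$ if and only if $\op(x)/\psi(w(x))$ has a finite limit $\gamma$. In that case $A$ is the root in $[1,\infty)$ of
\[
A^\alpha-A=\gamma .
\]

(ii) If $\op$ is regularly varying and $\op(x)/\psi(w(x))\to\infty$, then $\psi(v(x))\sim\op(x)$.
\end{thrm}

Under \eqref{stable}, $\psi(u)\sim c_0u^\alpha$ with $c_0=\beta\kappa\Gamma(2-\alpha)/(\alpha-1)$ by \cite[Lemma 3.1]{HJRS}. If $\sigma_p^2<\infty$, the same holds with $\alpha=2$ and $c_0=\beta\sigma_p^2/2$. In both cases, by \eqref{wrv} below, part (i) says that $x^{2/(\alpha-1)}\P(M\ge x)$ has a finite limit $K$ if and only if $x^{2\alpha/(\alpha-1)}\op(x)$ has a finite limit $b$, and then $K$ is the positive root of
\[
c_0K^\alpha-\frac{(\alpha+1)\eta^2}{(\alpha-1)^2}\,K=b .
\]
In particular, under (H1) and \eqref{stable}, \emph{the limit \eqref{HJRS} holds if and only if $\op(x)=o(x^{-2\alpha/(\alpha-1)})$.}

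All the regimes in Theorem \ref{thm1} are described by the single equation
\begin{equation}\label{ode}
\frac{\eta^2}2W''(x)=\psi(W(x))-\op(x).
\end{equation}
Here and below, a solution of such an equation has a locally absolutely continuous derivative and satisfies it almost everywhere. The next theorem shows that \eqref{ode} remains correct for irregular $\op$, down to a second moment threshold.

\begin{thrm}\label{thm2}
Assume (H1) and (H2). Equation \eqref{ode} has a positive non-increasing solution $W$ on some half-line $(x_0,\infty)$ with $W(\infty)=0$. For any such solution, $v(x)\sim W(x)$ as $x\to\infty$ under either of the following conditions:
\begin{itemize}
\item[(a)] $\op(x)=O(\op(2x))$;
\item[(b)] $\op(x)=O(x^{-r})$ for some $r>2\alpha^2/(\alpha^2-1)$.
\end{itemize}
For every $0<r<2\alpha^2/(\alpha^2-1)$ there is a motion satisfying (H1) and $\Pi(|\xi_1|^r)<\infty$ for which $\limsup_{x\to\infty}v(x)/W(x)=\infty$.
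\end{thrm}

For $\alpha=2$ the two thresholds are $4$ and $8/3$. Below the first, one large jump can affect the tail of $M$. Below the second, so can two large jumps along one line of descent.

Next we remove (H2).

\begin{thrm}\label{thm3}
Assume (H1). For every critical offspring distribution, $\limsup_{x\to\infty}q(v(x))/x\le1$. Moreover, $q(v(x))\sim x$ as $x\to\infty$ if and only if
\begin{equation}\label{ns}
\lim_{x\to\infty}\frac{x^2\,\op(x)}{w(cx)}=0\qquad\mbox{for every }c\in(0,1).
\end{equation}
\end{thrm}

The conclusion can be written as $v(x)=w((1+o(1))x)$. The theorem applies, for instance, when $\sum_{k\ge n}p_k\sim\kappa n^{-1}(\log n)^{-1-a}$ with $a>0$, in which case $-\log w(x)$ is of order $x^{2/(2+a)}$.

Finally we remove (H1) too. Let $S_\lambda$ and $I_\lambda$ be the supremum and the infimum of $\xi$ up to an independent exponential time $\mathbf e_\lambda$ of rate $\lambda$, and set
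\[
H(\lambda,y):=\lambda^{-1}\,\Pi\big(\op(y-I_\lambda)\big),\qquad y\ge0 .
\]
For integers $n,k\ge0$ put $\lambda_n:=f(2^{-n})$ and
\[
m_n:=\inf\{z\ge0:\Pi(S_{\lambda_n}>z)\le1/4\},\qquad
y_{n,k}:=\inf\{y\ge0:H(\lambda_n,y)\le2^{-k}\}.
\]
For $n\ge1$ define
\[
d_n:=\max_{1\le k\le n}\frac{y_{n,k}}k,\qquad R_n:=y_{n,n}+\sum_{j=1}^n(m_j+d_j).
\]

\begin{thrm}\label{thm4}
For every L\'evy process $\xi$, every $\beta>0$, every critical offspring distribution and every $n\ge1$,
\[
\P(M\ge R_n/7)\ge2^{-n-3}\qquad\mbox{and}\qquad\P(M>4R_n)\le2^{-n+4}.
\]
\end{thrm}

Apart from the rates $\lambda_j$, the number $R_n$ involves only the motion of one particle. Under (H1), $m_n$ is of order $\lambda_n^{-1/2}$, and Kolmogorov's maximal inequality gives $\frac34\op(y+2\eta\lambda^{-1/2})\le\lambda H(\lambda,y)\le\op(y)$. So Theorem \ref{thm4} gives explicit bounds also for the irregular tails excluded from Theorem \ref{thm2}. We do not obtain exact asymptotics for those tails, nor when (H1) fails.

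The implication from $\gamma=0$ to $A=1$ in Theorem \ref{thm1}(i) is the continuous-time counterpart of results in \cite{Le,AM}, and part (ii) is the counterpart of \cite{Mai}. To our knowledge, the remaining statements are new. The form of Theorem \ref{thm4} is in the spirit of the quantile bounds for sums of independent variables in \cite{HM}.

We prove the theorems in reverse order. Theorem \ref{thm4} comes from a two-sided recursion for the quantiles of $M$, and it supplies the a priori estimates for the other results. We then rescale $v$ near $x$ by the length $f(v(x))^{-1/2}$, an idea taken from \cite{LS15,HJRS}. In those papers a moment bound on the overshoot makes the large jumps negligible. Here they are kept, and they appear as a source term in the limiting differential equation.

\section{Preliminaries}

\subsection{The branching mechanism}

By \eqref{crit}, $f(u)=\beta\sum_{k\ge1}\big(\sum_{j>k}p_j\big)\big(1-(1-u)^k\big)$. Hence $f$ is increasing and concave, with $f(0+)=0$. For $u>1$ we set $f(u):=f(1)$ and $\psi(u):=uf(u)$. Then
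\begin{equation}\label{dbl}
a\psi(u)\le\psi(au)\le a^2\psi(u),\qquad a\ge1,\ u>0 .
\end{equation}
The function $\Phi(u):=\beta u-\psi(u)=\beta\big(1-\sum_kp_k(1-u)^k\big)$ is non-decreasing and concave on $[0,1]$, and $\Phi(0)=0$.

Under (H1), define $\theta(u)>0$ by
\[
\theta(u)^2:=\frac4{\eta^2u^2}\int_0^u\psi(a)\,\d a=\frac4{\eta^2}\int_0^1tf(tu)\,\d t .
\]
Thus $q'(u)=-1/(u\theta(u))$. The function $\theta^2$ is $C^1$, non-decreasing and concave, and $\theta(0+)=0$. Consequently
\begin{equation}\label{theta}
0\le u\theta'\le\frac\theta2,\qquad\frac{\eta^2}2u\theta\,(\theta+u\theta')=\psi,\qquad\frac{\eta^2}2\theta^2\le f\le\frac{3\eta^2}4\theta^2 .
\end{equation}
If (H2) also holds, put $\nu:=2/(\alpha-1)$, so that $\nu\alpha=\nu+2$. Then $\theta^2\sim4f/(\eta^2(\alpha+1))$ at $0$, and $q\sim\nu/\theta$ by Karamata's theorem \cite[Section 1.5]{BGT}. Therefore $w$ is regularly varying with index $-\nu$, and
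\begin{equation}\label{wrv}
\lim_{x\to\infty}x^2f(w(x))=D:=\frac{\eta^2}2\nu(\nu+1)=\frac{(\alpha+1)\eta^2}{(\alpha-1)^2}.
\end{equation}

\begin{lemma}\label{energy}
Let $\chi\ge0$ be continuous and let $J\ge0$ be measurable and locally bounded. If $V\ge0$ is a non-increasing solution of $\frac{\eta^2}2V''=\chi(V)-J$ on $(t_0,\infty)$, then
\[
\frac{\eta^2}4V'(t)^2=\int_{V(\infty)}^{V(t)}\chi(a)\,\d a-\int_t^\infty J(s)|V'(s)|\,\d s,\qquad t>t_0 .
\]
\end{lemma}
\textbf{Proof: } The function $\frac{\eta^2}4(V')^2-\int_0^V\chi$ has derivative $J|V'|\ge0$. So $(V')^2$ has a limit in $[0,\infty]$ at infinity. This limit is $0$ because $V$ converges. Now integrate over $(t,\infty)$. \hfill$\Box$

\subsection{Overshoot of the L\'evy process}

For $z\ge0$ let $\tau_z:=\inf\{t\ge0:\xi_t>z\}$ and $O_z:=\xi_{\tau_z}-z$. For $\lambda>0$, terms containing $e^{-\lambda\tau_z}$ are understood to vanish when $\tau_z=\infty$. Note that $\Pi(e^{-\lambda\tau_z})=\Pi(S_\lambda>z)$. We use the Wiener--Hopf factorization in the following form \cite[Chapter VI]{Be}: $\xi_{\mathbf e_\lambda}-S_\lambda$ is independent of $S_\lambda$ and has the law of $I_\lambda$. The next lemma is a standard consequence.

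\begin{lemma}\label{over}
For $\lambda>0$ and $y,z\ge0$,
\[
\Pi(S_\lambda\le z)\,H(\lambda,y+z)\le\Pi\big(e^{-\lambda\tau_z};O_z>y\big)\le H(\lambda,y).
\]
\end{lemma}
\textbf{Proof: } A positive overshoot is produced by a jump. By the compensation formula and the factorization, the middle term equals
\[
\Pi\Big(\int_0^{\tau_z}e^{-\lambda t}\,\op(y+z-\xi_t)\,\d t\Big)
=\frac1\lambda\Pi\big(\op(y+z-\xi_{\mathbf e_\lambda});S_\lambda\le z\big)
=\Pi\big(H(\lambda,y+z-S_\lambda);S_\lambda\le z\big).
\]
Both bounds follow, since $H(\lambda,\cdot)$ is non-increasing. \hfill$\Box$

\subsection{An integral representation for $v(x)$}

The function $v$ is non-increasing and right-continuous, equals $1$ on $(-\infty,0)$, and tends to $0$ at infinity. The following identity is a variant of the Feynman--Kac formula in \cite[Lemma 2.2]{HJRS}. It holds for any $\xi$.

\begin{lemma}\label{rep}
Let $x,\lambda\ge0$, and let $T\le\tau_x$ be a stopping time, bounded if $\lambda=0$. Then
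\[
v(x)=\Pi\Big(e^{-\lambda T}v(x-\xi_T)+\int_0^Te^{-\lambda s}\big(\lambda v-\psi(v)\big)(x-\xi_s)\,\d s\Big).
\]
\end{lemma}
\textbf{Proof: } By the strong Markov property and Blumenthal's zero-one law,
\begin{equation}\label{creep}
\mbox{if }\ \Pi(\tau_z<\infty,\,O_z=0)>0\mbox{ for some }z\ge0,\quad\mbox{then }\tau_0=0\mbox{ a.s. and }v(0)=1 .
\end{equation}
So $v(x-\xi_{\tau_x})=1$ a.s.\ on $\{\tau_x<\infty\}$ in all cases. Conditioning on the first branching event gives
\begin{equation}\label{first}
v(x)=\Pi(Z),\qquad Z:=e^{-\beta\tau_x}+\int_0^{\tau_x}e^{-\beta s}\Phi(v(x-\xi_s))\,\d s .
\end{equation}
Let $Z_t$ be the c\`adl\`ag martingale closed by $Z$, and put $Y_t:=v(x-\xi_t)$. By \eqref{first} and the strong Markov property, the identity
\[
Z_t=e^{-\beta t}Y_t+\int_0^te^{-\beta s}\Phi(Y_s)\,\d s
\]
holds a.s.\ at each finite stopping time not exceeding $\tau_x$. By the optional section theorem, it holds a.s.\ for all finite $t\le\tau_x$. Hence $\d Y_t=\psi(Y_t)\,\d t+e^{\beta t}\d Z_t$ up to time $\tau_x$. Therefore $e^{-\lambda t}Y_t+\int_0^te^{-\lambda s}(\lambda Y_s-\psi(Y_s))\,\d s$, stopped at $\tau_x$, is a local martingale. It is bounded on bounded time intervals, and uniformly bounded if $\lambda>0$. Optional stopping completes the proof. \hfill$\Box$

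\begin{lemma}\label{step}
Let $x,z\ge0$, $u\in(0,1]$ and $\lambda=f(u)$. Then
\begin{equation}\label{up}
v(x+z)\le u+\Pi\big(e^{-\lambda\tau_z}v(x-O_z)\big).
\end{equation}
If $v(x)\le u$, then also
\begin{equation}\label{low}
v(x+z)\ge\Pi\big(e^{-\lambda\tau_z}v(x-O_z)\big)\ge v(x-)\,\Pi(S_\lambda>z).
\end{equation}
\end{lemma}
\textbf{Proof: } Apply Lemma \ref{rep} at $x+z$ with $T=\tau_z$. The quantity $\lambda a-\psi(a)=a(f(u)-f(a))$ is at most $\lambda u$ for all $a\in[0,1]$, and it is non-negative for $a\le u$. Since $x+z-\xi_s\ge x$ for $s<\tau_z$, we get \eqref{up} and the first inequality in \eqref{low}.

The second inequality is clear if $O_z>0$ a.s.\ on $\{\tau_z<\infty\}$. Otherwise \eqref{creep} applies, and it suffices to show that $v(x)=v(x-)$. This holds for $x=0$. For $0<\varepsilon<x$, the first inequality with $u=1$ gives $v(x)\ge v(x-\varepsilon)\Pi(e^{-f(1)\tau_\varepsilon})$, and $\tau_\varepsilon\downarrow\tau_0=0$ as $\varepsilon\downarrow0$. \hfill$\Box$

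\medskip
Under (H1), let $\sigma^2$ be the Gaussian coefficient of $\xi$, so that $\eta^2=\sigma^2+\int y^2\pi(\d y)$. The generator of $-\xi$ acts on $C_b^2(\R)$ by
\[
\mathcal Lh(x)=\frac{\sigma^2}2h''(x)+\int\big(h(x-y)-h(x)+yh'(x)\big)\pi(\d y).
\]

\begin{lemma}\label{weak}
Assume (H1).

(i) If $\varphi\in C_c^\infty((0,\infty))$ and $G(z):=\int\varphi(x)v(x+z)\,\d x$, then $\mathcal LG(0)=\int\varphi(x)\psi(v(x))\,\d x$.

(ii) Let $U\in C_b^2(\R)$ satisfy $U\ge1$ on $(-\infty,0]$. If $0\le U\le1$ and $\mathcal LU\le\psi(U)$ on $[0,\infty)$, then $v\le U$.
\end{lemma}
\textbf{Proof: } (i) Let $\varphi$ be supported in $[a,\infty)$ with $a>0$, and let $T=\tau_a\wedge t$. Dynkin's formula and Lemma \ref{rep} with $\lambda=0$ give
\[
\Pi\Big(\int_0^T\mathcal LG(-\xi_s)\,\d s\Big)=\Pi(G(-\xi_T))-G(0)=\Pi\Big(\int_0^T\!\!\int\varphi(x)\psi(v(x-\xi_s))\,\d x\,\d s\Big).
\]
Both time integrands are bounded continuous functions of $\xi_s$. Divide by $t$ and let $t\downarrow0$.

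(ii) By Dynkin's formula, $U(x)\ge\Pi\big(e^{-\beta\tau_x}+\int_0^{\tau_x}e^{-\beta s}\Phi(U(x-\xi_s))\,\d s\big)$ for $x\ge0$. Put $a:=\sup_{x\ge0}(v(x)-U(x))^+$. The properties of $\Phi$ give $\Phi(v)-\Phi(U)\le\Phi(a)$ on $[0,\infty)$. Subtracting from \eqref{first}, we find $a\le\Phi(a)/\beta=a-\psi(a)/\beta$. Hence $a=0$. \hfill$\Box$

\section{Proofs of the main results}

\subsection{Bounds for an arbitrary motion}

The function $H(\lambda,\cdot)$ is right-continuous and vanishes at infinity. So $y_{n,k}<\infty$ and $H(\lambda_n,y_{n,k})\le2^{-k}$. Next, $H(\lambda,y)=\int_0^\infty e^{-\lambda t}\Pi(\op(y-\inf_{s\le t}\xi_s))\,\d t$ is non-increasing in $\lambda$, whereas $\lambda H(\lambda,y)=\Pi(\op(y-I_\lambda))$ is non-decreasing in $\lambda$. Since $\lambda_n/2\le\lambda_{n+1}\le\lambda_n$, it follows that
\begin{equation}\label{ymono}
y_{n,k}\le y_{n+1,k}\le y_{n,k+1}.
\end{equation}
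In particular $y_{n,n}$, $d_n$ and $R_n$ are non-decreasing in $n$.

\begin{lemma}\label{incr}
For $1\le k<n$ we have $R_n-R_{n-k}\ge m_n+\frac14y_{n,(3k)\wedge n}$.
\end{lemma}
\textbf{Proof: } We start from
\[
R_n-R_{n-k}\ge m_n+y_{n,n}-y_{n-k,n-k}+\sum_{i=0}^{k-1}d_{n-i}.
\]
If $5k\le n$, then \eqref{ymono} gives $y_{n,3k}\le y_{n-i,4k}\le4k\,d_{n-i}$ for $0\le i<k$, so the sum is at least $\frac14y_{n,3k}$. If $5k>n$, the sum is at least $kd_{n-k}\ge\frac k{n-k}y_{n-k,n-k}\ge\frac14y_{n-k,n-k}$. The right-hand side is then at least $m_n+\frac14y_{n,n}$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm4}.}
\textbf{Step 1}: We prove the upper bound. Put $x_n:=4R_n$. The claim $v(x_n)\le2^{4-n}$ is trivial for $n\le4$. Let $n\ge5$ and assume it for smaller indices. Then for every $a\in\R$,
\[
v(a)\le2^{5-n}+\sum_{k=1}^{n-5}2^{4-n+k}1_{\{a<x_{n-k}\}} .
\]
Indeed, the right-hand side equals $1$ for $a<x_5$, equals $2^{4-j}$ on $[x_j,x_{j+1})$ for $5\le j\le n-2$, and equals $2^{5-n}$ for $a\ge x_{n-1}$.

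Apply \eqref{up} with $u=2^{-n}$, $z=m_n$ and $x=x_n-m_n$. By Lemma \ref{incr}, the inequality $x-O_z<x_{n-k}$ implies $O_z>y_{n,(3k)\wedge n}$. Hence Lemma \ref{over} yields
\[
v(x_n)\le2^{-n}+\frac{2^{5-n}}4+2^{4-n}\sum_{k=1}^{n-5}2^k\big(2^{-3k}+2^{-n}\big)\le2^{-n}\Big(1+8+\frac{16}3+1\Big)<2^{4-n}.
\]

\textbf{Step 2}: We prove the lower bound. For $n\ge0$ let $Q_n:=\inf\{x\ge0:v(x)\le2^{-n}\}$, so that $v(Q_n)\le2^{-n}\le v(Q_n-)$. By \eqref{low}, $v(Q_n+z)>2^{-n-2}$ whenever $0\le z<m_n$. Thus
\begin{equation}\label{Qm}
m_n\le Q_{n+2}-Q_n .
\end{equation}
For $0\le j<n$, \eqref{low} and Lemma \ref{over} give
\[
2^{-n}\ge v(Q_n+m_n)\ge2^{-j}\,\Pi\big(e^{-\lambda_n\tau_{m_n}};O_{m_n}>Q_n-Q_j\big)\ge2^{-j-1}H(\lambda_n,Q_n-Q_j+m_n).
\]
With \eqref{Qm}, this shows that $y_{n,n-j-1}\le Q_{n+2}-Q_j$. Replacing $n$ by $n+1$ and using \eqref{ymono}, we obtain
\begin{equation}\label{Qy}
y_{n,k}\le Q_{n+3}-Q_{n-k},\qquad1\le k\le n .
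\end{equation}
Set $n_0:=n$. As long as $n_i>0$, choose $k_i$ attaining the maximum in $d_{n_i}$ and put $n_{i+1}:=n_i-k_i$. Since $d_j$ is non-decreasing,
\[
\sum_{j=1}^nd_j\le\sum_ik_id_{n_i}=\sum_iy_{n_i,k_i}\le\sum_i\big(Q_{n_i+3}-Q_{n_{i+1}}\big)\le4Q_{n+3}.
\]
The last step holds because each increment $Q_l-Q_{l-1}$ is counted at most four times. Also $\sum_{j=1}^nm_j\le2Q_{n+3}$ by \eqref{Qm}, and $y_{n,n}\le Q_{n+3}$ by \eqref{Qy}. Hence $R_n\le7Q_{n+3}$, and $\P(M\ge R_n/7)\ge v(Q_{n+3}-)\ge2^{-n-3}$. \hfill$\Box$

\subsection{Finite variance and arbitrary branching}

From now on we assume (H1). By the invariance principle, $\sqrt\lambda S_\lambda$ converges in law, as $\lambda\downarrow0$, to the supremum of a Brownian motion up to an independent exponential time. This limit is exponentially distributed, so
\begin{equation}\label{mn}
\lim_{n\to\infty}\sqrt{\lambda_n}\,m_n\in(0,\infty).
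\end{equation}
By \eqref{low}, $v$ is positive. Put $\ell(x):=f(v(x))^{-1/2}$, which increases to infinity. If $2^{-n-1}<v(x)\le2^{-n}$ with $n\ge2$, then $x-m_{n-2}\ge Q_{n-2}\ge0$ by \eqref{Qm}, and so $v(x-m_{n-2})\le8v(x)$. In view of \eqref{dbl} and \eqref{mn}, we can therefore fix $\delta>0$ such that for all large $x$,
\begin{equation}\label{harn}
4\delta\ell(x)\le x\qquad\mbox{and}\qquad v(x-4\delta\ell(x))\le8v(x).
\end{equation}
Given any sequence $x_n\to\infty$, write $u_n:=v(x_n)$, $\ell_n:=\ell(x_n)$ and
\begin{align*}
V_n(t)&:=\frac{v(x_n+t\ell_n)}{u_n},&\psi_n(a)&:=\frac{\psi(au_n)}{\psi(u_n)},\\
P_n(t)&:=\frac{\op(x_n+t\ell_n)}{\psi(u_n)},&J_n(t)&:=\frac1{\psi(u_n)}\int_{y>\delta\ell_n}v(x_n+t\ell_n-y)\,\pi(\d y).
\end{align*}
The functions $V_n,P_n,J_n$ are non-increasing. By \eqref{harn}, $P_n\le J_n$ on $[-2\delta,\infty)$ for large $n$.

\begin{prop}\label{blow}
Along a subsequence, $\psi_n\to\psi_\infty$ uniformly on $[0,8]$, the numbers $J_n(-2\delta)$ are bounded, and $V_n\to V$ and $J_n\to J$ pointwise on $(-2\delta,\infty)$. On this interval $V$ is a solution of
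\begin{equation}\label{lim}
\frac{\eta^2}2V''=\psi_\infty(V)-J,\qquad V(0)=1 .
\end{equation}
\end{prop}
\textbf{Proof: } By \eqref{dbl}, the $\psi_n$ are uniformly bounded and equicontinuous on $[0,8]$. By \eqref{harn}, $V_n\le8$ on $[-4\delta,\infty)$. The theorems of Arzel\`a--Ascoli and Helly give subsequential limits $\psi_\infty$ and $V$ on these sets.

Let $\varphi\in C_c^\infty((-3\delta,\infty))$ and $G_n(s):=\int\varphi(t)V_n(t+s)\,\d t$. Since $\ell_n^2=u_n/\psi(u_n)$, Lemma \ref{weak}(i) becomes
\[
\frac{\sigma^2}2G_n''(0)+\int\ell_n^2\Big(G_n\Big(-\frac y{\ell_n}\Big)-G_n(0)+\frac y{\ell_n}G_n'(0)\Big)\pi(\d y)=\int\varphi\,\psi_n(V_n)\,\d t .
\]
The functions $G_n$ and their first three derivatives are uniformly bounded on $[-\delta,\infty)$, and $G_n''(0)\to\int\varphi''V$. On $\{y\le\delta\ell_n\}$ the integrand on the left is therefore bounded by a constant times $y^2$, and it converges to $\frac{y^2}2\int\varphi''V$. On $\{y>\delta\ell_n\}$ its first term contributes exactly $\int\varphi J_n$. The other two terms contribute $O\big(\int_{y>\delta\ell_n}y^2\pi(\d y)\big)=o(1)$. Hence
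\[
\lim_{n\to\infty}\int\varphi J_n\,\d t=\int\varphi\,\psi_\infty(V)\,\d t-\frac{\eta^2}2\int\varphi''V\,\d t .
\]
Taking $\varphi\ge0$ supported in $(-3\delta,-2\delta)$ shows that $J_n(-2\delta)$ is bounded. Helly's theorem gives a limit $J$ along a further subsequence, and the equation in \eqref{lim} holds in the sense of distributions. Its right-hand side is bounded, so $V$ agrees almost everywhere with a function having a Lipschitz derivative. Being monotone, $V$ agrees with it everywhere. \hfill$\Box$

\medskip
The sequence $x_n$ was arbitrary. Since $V$ is continuous and $\ell_n\to\infty$, we get $v(x-1)\sim v(x)$, and hence $\P(M\ge x)\sim v(x)$. The bound on $J_n$ shows that there is a constant $C$ such that for all large $x$,
\begin{equation}\label{key}
\op(x)\le\int_{y>\delta\ell(x)}v(x-y)\,\pi(\d y)\le C\psi(v(x)).
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm3}.} Put $F:=q\circ v$.

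\textbf{Step 1}: We show that $\limsup F(x)/x\le1$. Take a subsequence as in Proposition \ref{blow}. By \eqref{dbl}, $a^2\le\psi_\infty(a)\le a$ on $[0,1]$. Lemma \ref{energy} gives
\begin{equation}\label{en}
\frac{\eta^2}4V'(t)^2\le\int_0^{V(t)}\psi_\infty(a)\,\d a-\int_t^\infty J|V'|\,\d s .
\end{equation}
Thus $|V'|\le\sqrt2\,V/\eta$ on $[0,\infty)$, and $V$ is positive. A change of variables shows that for $t\ge0$,
\[
\frac{F(x_n+t\ell_n)-F(x_n)}{\ell_n}=\frac\eta2\int_{V_n(t)}^1\Big(\int_0^s\psi_n\Big)^{-1/2}\d s\ \longrightarrow\ F_\infty(t):=\frac\eta2\int_{V(t)}^1\Big(\int_0^s\psi_\infty\Big)^{-1/2}\d s .
\]
By \eqref{en}, $F_\infty'\le1$. The convergence is uniform on $[0,1]$, because the functions are monotone and the limit is continuous. So for each $\varepsilon>0$ there is $x_0$ such that
\[
F(x+t\ell(x))-F(x)\le(t+\varepsilon)\ell(x),\qquad x\ge x_0,\ 0\le t\le1 .
\]
Sum this along the orbit of $x_0$ under $x\mapsto x+\ell(x)$, and use \eqref{harn} for the last, incomplete step. We get $F(x)\le F(x_0)+(1+\varepsilon)x+\varepsilon x/(4\delta)$, which proves the claim.

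\textbf{Step 2}: We show that \eqref{ns} is necessary. Suppose that $F(x)\sim x$, but that $z_n^2\op(z_n)\ge\varepsilon w(cz_n)$ for some $\varepsilon>0$, $c\in(0,1)$ and $z_n\to\infty$. Fix $c<c_1<c_2<1$ and apply Proposition \ref{blow} to $x_n:=c_2z_n$. Put $a_n:=z_n/\ell_n$, which is at least $4\delta$. For large $n$ we have $q(u_n)\ge c_1z_n$. Since $\theta$ is non-decreasing, \eqref{theta} gives
\[
(c_1-c)z_n\le\int_{u_n}^{w(cz_n)}\frac{\d s}{s\theta(s)}\le\eta\,\ell_n\log\frac{w(cz_n)}{u_n}.
\]
If $0\le t\le t_1:=4\delta(1-c_2)$, then $x_n+t\ell_n\le z_n$, and so
\[
J_n(t)\ge\frac{\ell_n^2\,\op(z_n)}{u_n}\ge\varepsilon a_n^{-2}e^{(c_1-c)a_n/\eta}.
\]
It follows that $a_n$ is bounded along the subsequence, and that $J>0$ on $[0,t_1]$. Since $x_n=O(\ell_n)$ and $F(x)\sim x$, we have $F_\infty(t)=t$. This means that $\frac{\eta^2}4(V')^2=\int_0^V\psi_\infty>0$ on $[0,\infty)$, which contradicts \eqref{en} at $t=0$.

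\textbf{Step 3}: We show that \eqref{ns} is sufficient, by constructing a supersolution. Fix $b>1$. Splitting $(z,\infty)$ at the points $zb^{j/2}$ and using \eqref{ns} with $c=b^{-1/2}$, we find
\begin{equation}\label{tailint}
\int_{y>z}\frac{\pi(\d y)}{w(y/b)}\le\sum_{j\ge0}\frac{\op(zb^{j/2})}{w(zb^{(j-1)/2})}=o(z^{-2}),\qquad z\to\infty .
\end{equation}
For $L>0$ put $\vartheta:=\theta/(b+L\theta)$, and let $U$ be the solution on $\R$ of $U'=-U\vartheta(U)$ with $U(0)=1$. Then
\begin{equation}\label{Uinv}
U^{-1}(u)=bq(u)+L\log(1/u),\qquad0<u\le1 .
\end{equation}
In particular $U(y)\ge w(y/b)$ for $y\ge0$. As $\vartheta$ is non-decreasing, $\log U$ is convex. Hence $U(x-y)\le U(x)/U(y)$ for $0\le y\le x$. Since $\vartheta\le\theta/b$ and $0\le\vartheta'\le\theta'/b$, \eqref{theta} gives
\[
0\le\frac{\eta^2}2U''\le b^{-2}\psi(U).
\]
The function $\rho(x):=1/\vartheta(U(x))=L+b/\theta(U(x))$ satisfies $0\le\rho'\le1/2$, again by \eqref{theta}. Fix $\varepsilon\in(0,1)$ with $e^{4\varepsilon}\le b\wedge4$. Since $(\log U)'=-1/\rho$, we have $U(x-\varepsilon\rho(x))\le e^{2\varepsilon}U(x)$.

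Choose $\widehat U\in C_b^2(\R)$ equal to $U$ on $\{U\le2\}$ and with values in $[1,3]$ elsewhere. Let $x\ge0$. Then $\widehat U=U\le e^{2\varepsilon}U(x)$ on $[x-\varepsilon\rho(x),\infty)$. By Taylor's formula and \eqref{dbl}, the Gaussian part and the jumps $y\le\varepsilon\rho(x)$ contribute at most
\[
b^{-2}\psi(e^{2\varepsilon}U(x))\le b^{-1}\psi(U(x))
\]
to $\mathcal L\widehat U(x)$. For all $y>0$ we have $\widehat U(x-y)\le3U(x)/U(y)$. So the remaining jumps contribute at most
\[
3U(x)\int_{y>\varepsilon\rho(x)}\frac{\pi(\d y)}{w(y/b)} .
\]
Now $\rho\ge L$ and $U\rho^{-2}\le U\theta(U)^2\le2\psi(U)/\eta^2$. By \eqref{tailint}, if $L$ is large, the last display is at most $(1-b^{-1})\psi(U(x))$ for all $x\ge0$. Lemma \ref{weak}(ii) then gives $v\le U$ on $[0,\infty)$.

By \eqref{Uinv}, this means $x\le bF(x)+L\log(1/v(x))$. Since $\theta(0+)=0$, we have $\log(1/u)=o(q(u))$ as $u\downarrow0$. Therefore $\liminf F(x)/x\ge1/b$. Let $b\downarrow1$ and combine with Step 1. \hfill$\Box$

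\subsection{Finite variance and stable branching}

We now assume (H1) and (H2). The first lemma is the a priori bound provided by Theorem \ref{thm4}.

\begin{lemma}\label{apriori}
Let $g$ be positive and non-increasing on $[x_0,\infty)$, where $x_0>0$. Suppose that $g(\infty)=0$, $g\ge\op+\psi(w)$ and $g(x)=O(g(2x))$. Then $\psi(v(x))=O(g(x))$.
\end{lemma}
\textbf{Proof: } Put $b_j:=\inf\{y\ge x_0:g(y)\le\psi(2^{-j})\}$, so that $b_j\uparrow\infty$. Since $H(\lambda,y)\le\op(y)/\lambda$, we have $d_j\le y_{j,j}\le b_j$. Moreover $b_j\ge q(2^{-j})\ge(\log2)/\theta(2^{1-j})$, so $m_j=O(b_j)$ by \eqref{theta} and \eqref{mn}.

Choose an integer $N$ with $g(y)\le2^Ng(2y)$ for all $y\ge x_0$. If $x_0\le y<b_j$, then $g(2y)>2^{-N}\psi(2^{-j})\ge\psi(2^{-j-N})$. Hence $b_{j+N}\ge2b_j$ for large $j$, and there is a constant $C$ with $4R_n\le Cb_n$ for all $n$.

For large $x$, let $n$ be the largest integer with $Cb_n\le x$. Theorem \ref{thm4} gives $v(x)\le2^{4-n}$, while $\psi(2^{-n-1})<g(x/C)=O(g(x))$. We conclude by \eqref{dbl}. \hfill$\Box$

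\medskip
Let $h$ be a positive non-increasing function on a half-line with $h(\infty)=0$, and put $\ell_h:=f(h)^{-1/2}$. We call $h$ \emph{admissible} if there is $\delta_h>0$ with the following two properties. First, $2\delta_h\ell_h(x)\le x$ for large $x$. Second, every sequence $x_n\to\infty$ has a subsequence along which the limits
\[
V(t)=\lim_{n}\frac{h(x_n+t\ell_h(x_n))}{h(x_n)},\qquad P(t)=\lim_{n}\frac{\op(x_n+t\ell_h(x_n))}{\psi(h(x_n))}
\]
exist and are finite for $|t|<\delta_h$, and $V$ is a solution of
\begin{equation}\label{adm}
\frac{\eta^2}2V''=V^\alpha-P\qquad\mbox{on }(-\delta_h,\delta_h).
\end{equation}

\begin{prop}\label{uniq}
If $h_1$ and $h_2$ are admissible, then $h_1(x)\sim h_2(x)$ as $x\to\infty$.
\end{prop}
\textbf{Proof: } By symmetry, it is enough to exclude $\Lambda:=\limsup h_1/h_2>1$.

Suppose first that $1<\Lambda<\infty$, and choose $x_n\to\infty$ with $h_1(x_n)/h_2(x_n)\to\Lambda$. By (H2), $\ell_{h_2}(x_n)/\ell_{h_1}(x_n)\to\Lambda^{(\alpha-1)/2}$ and $\psi(h_1(x_n))/\psi(h_2(x_n))\to\Lambda^\alpha$. So, along a subsequence, both limits
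\[
V_i(t):=\lim_n\frac{h_i(x_n+t\ell_{h_2}(x_n))}{h_2(x_n)},\qquad i=1,2,
\]
exist near $0$ and solve \eqref{adm} there, with the same $P\ge0$. The function $V_1-\Lambda V_2$ is non-positive and vanishes at $0$. On the other hand,
\[
\frac{\eta^2}2(V_1-\Lambda V_2)''=V_1^\alpha-\Lambda V_2^\alpha+(\Lambda-1)P\ge V_1^\alpha-\Lambda V_2^\alpha .
\]
The right-hand side is continuous and equals $\Lambda^\alpha-\Lambda>0$ at $0$. So $V_1-\Lambda V_2$ is strictly convex near an interior maximum, which is impossible.

Suppose next that $\Lambda=\infty$. The ratio $h_1/h_2$ is locally bounded on some $[x_0,\infty)$. Choose $x_n\in[x_0,n]$ at which it is at least $1-1/n$ times its supremum over $[x_0,n]$. Then $x_n\to\infty$ and $h_1(x_n)/h_2(x_n)\to\infty$, so $\ell_{h_1}(x_n)=o(\ell_{h_2}(x_n))$. As $h_2$ is admissible, along a subsequence we have, for every fixed $t$,
\[
h_2(x_n+t\ell_{h_1}(x_n))\sim h_2(x_n),\qquad\op(x_n+t\ell_{h_1}(x_n))=O(\psi(h_2(x_n)))=o(\psi(h_1(x_n))).
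\]
Let $(V,P)$ be limits for $h_1$ along a further subsequence. Then $P=0$. The choice of $x_n$ gives $V(t)\le1$ for $t\le0$, so $V=1$ on $(-\delta_{h_1},0]$ by monotonicity. This contradicts \eqref{adm}. \hfill$\Box$

\begin{prop}\label{vadm}
If condition (a) or (b) of Theorem \ref{thm2} holds, then $v$ is admissible.
\end{prop}
\textbf{Proof: } Take a subsequence as in Proposition \ref{blow}. By (H2), $\psi_\infty(a)=a^\alpha$. Since $P_n\le J_n$, we may assume that $P_n\to P\le J$ on $(-2\delta,\infty)$. It remains to show that $J=P$ almost everywhere on $(-\delta,\delta)$. Fix $|t|<\delta$ and $0<\varepsilon<\delta$, and put $z_n:=x_n+t\ell_n\ge3x_n/4$. Then
\[
J_n(t)\le P_n(t-\varepsilon)+\frac{e_n}{\psi(u_n)},\qquad e_n:=\int_{\delta\ell_n<y\le z_n-\varepsilon\ell_n}v(z_n-y)\,\pi(\d y).
\]
We claim that $e_n=o(\psi(u_n))$. This gives $P(t)\le J(t)\le P(t-\varepsilon)$, which suffices because $P$ is monotone.

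Under (b) we may decrease $r$ so that $r<\nu\alpha$. Lemma \ref{apriori}, with $g$ a multiple of $x^{-r}$, yields $v(x)\le x^{-r/\alpha+o(1)}$. Therefore
\[
e_n\le v(\varepsilon\ell_n)\,\op(\delta\ell_n)\le\ell_n^{-r(1+1/\alpha)+o(1)},\qquad\mbox{while}\qquad\psi(u_n)=\ell_n^{-\nu\alpha+o(1)}.
\]
The inequality $r(1+1/\alpha)>\nu\alpha$ is equivalent to $r>2\alpha^2/(\alpha^2-1)$, so the claim follows.

Under (a), apply Lemma \ref{apriori} with $g=\op+\psi(w)$. We also have $g=O(\psi(v))$, by \eqref{key} and the bound $v(x)\ge w(2x)$ for large $x$ from Theorem \ref{thm3}. So $\psi(v)$ and $g$ are of the same order. With \eqref{dbl}, this gives $v(x/4)=O(v(x))$ and $\op(x/4)=O(\psi(v(x)))$. Splitting the integral at $z_n/2$ and using $\op(y)=o(y^{-2})$, we get
\[
e_n\le v(z_n/2)\,\op(\delta\ell_n)+v(\varepsilon\ell_n)\,\op(z_n/2)=O(u_n)\,o(\ell_n^{-2})+o(1)\,O(\psi(u_n))=o(\psi(u_n)).
\]
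This proves the claim. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
\textbf{Step 1}: We construct $W$. Put $g:=\op\wedge\psi(1)$. Let $B$ be a standard Brownian motion and let $T_x$ be the hitting time of $x$ by $\eta B$. Define $W_0:=0$ and
\[
W_{k+1}(x):=1-\E\int_0^{T_x}e^{-\beta s}\big(\beta-\Phi(W_k)-g\big)(x-\eta B_s)\,\d s,\qquad x>0 .
\]
Recall that $\Phi(1)=\beta-\psi(1)$. By induction, $\beta-\Phi(W_k)-g$ is non-decreasing with values in $[0,\beta]$, and $W_{k+1}$ is non-increasing with values in $(0,1]$. Also $W_k$ increases with $k$. The limit $W$ is a fixed point of the iteration, so $\frac{\eta^2}2W''=\psi(W)-g$ on $(0,\infty)$. This is \eqref{ode} for large $x$. Since $W$ is bounded and $\psi(W)-g\to\psi(W(\infty))$, we must have $W(\infty)=0$.

\textbf{Step 2}: We show that any solution $W$ as in the theorem is admissible. Lemma \ref{energy} gives
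\begin{equation}\label{enW}
\int_0^W\psi(a)\,\d a-\op\,W\le\frac{\eta^2}4(W')^2\le\int_0^W\psi(a)\,\d a .
\end{equation}
Thus $|(\log W)'|\le\theta(W)$, and $1/\theta(W)$ is $\frac12$-Lipschitz by \eqref{theta}. Also $1/\theta(W)$ is of the same order as $\ell_W$. Hence $W$ satisfies \eqref{harn}, with $\ell_W$ in place of $\ell$ and some $\delta>0$. Define $V_n,P_n,\psi_n$ with $W$ in place of $v$. Then $\frac{\eta^2}2V_n''=\psi_n(V_n)-P_n$. As in the proof of Proposition \ref{blow}, testing against a function supported in $(-3\delta,-2\delta)$ bounds $P_n(-2\delta)$, and Helly's theorem gives limits satisfying \eqref{adm}. So $W$ is admissible. Under (a) or (b), Propositions \ref{uniq} and \ref{vadm} now give $v\sim W$.

\textbf{Step 3}: We construct the counterexample. Choose $s$ with $r\vee2<s<2\alpha^2/(\alpha^2-1)$. Put $z_1:=2$ and $z_{n+1}:=2^{z_n}$. Let $\xi$ be the compensated compound Poisson process with L\'evy measure $\pi:=\sum_nz_n^{-s}\delta_{z_n}$. As $\int y^{r\vee2}\pi(\d y)<\infty$, it satisfies (H1) and $\Pi(|\xi_1|^r)<\infty$.

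Apply \eqref{key} at $z_n/2$ and at $3z_n/2$, noting that $\delta\ell(3z_n/2)<z_n$ by \eqref{harn}. We get
\[
C\psi(v(z_n/2))\ge z_n^{-s},\qquad C\psi(v(3z_n/2))\ge z_n^{-s}\,v(z_n/2).
\]
Hence $v(3z_n/2)\ge z_n^{-s(\alpha+1)/\alpha^2+o(1)}$, and $s(\alpha+1)/\alpha^2<\nu$ by the choice of $s$.

It remains to check that $W(3z_n/2)\le z_n^{-\nu+o(1)}$. Suppose that $n$ is large and $W(3z_n/2)\ge z_n^{-\nu}$. On $[z_n,3z_n/2]$ we have $\op\le2\cdot2^{-sz_n}$, so $\op\,W\le\frac34\int_0^W\psi$ there. The first inequality in \eqref{enW} then gives $(q\circ W)'\ge1/2$ on this interval. Therefore $W(3z_n/2)\le w(z_n/4)=z_n^{-\nu+o(1)}$. We conclude that $v(3z_n/2)/W(3z_n/2)\to\infty$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.}
(i) Let $h\sim Aw$ with $A\in[1,\infty)$. By \eqref{wrv}, $\ell_h(x)/x\to a:=(DA^{\alpha-1})^{-1/2}$. So the rescaled limit of $h$ along any sequence is $V(t)=(1+at)^{-\nu}$, and
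\begin{equation}\label{prof}
V^\alpha-\frac{\eta^2}2V''=(1-Da^2)V^\alpha=(1-A^{1-\alpha})V^\alpha .
\end{equation}
Note also that $\op=O(\psi(w))$ implies (b), because $\nu\alpha>2\alpha^2/(\alpha^2-1)$.

Suppose that $\op/\psi(w)\to\gamma<\infty$, and let $A\ge1$ solve $A^\alpha-A=\gamma$. For $h=Aw$ we find $P=\gamma A^{-\alpha}V^\alpha=(1-A^{1-\alpha})V^\alpha$. By \eqref{prof}, $Aw$ is admissible. Propositions \ref{uniq} and \ref{vadm} give $v\sim Aw$.

Conversely, suppose that $v/w\to A<\infty$. Theorem \ref{thm3} and the regular variation of $w$ give $A\ge1$. By \eqref{key}, $\op=O(\psi(w))$, so $v$ is admissible by Proposition \ref{vadm}. By \eqref{prof}, each subsequential limit $P$ equals $(1-A^{1-\alpha})V^\alpha$ almost everywhere near $0$, and hence everywhere near $0$ by monotonicity. Taking $t=0$, we obtain $\op(x)/\psi(v(x))\to1-A^{1-\alpha}$. That is, $\op(x)/\psi(w(x))\to A^\alpha-A$.

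(ii) Put $h:=\psi^{-1}(\op)$. Then $h$ is regularly varying and $h/w\to\infty$, so $\ell_h(x)=o(x)$ by \eqref{wrv}. Its rescaled limits are $V\equiv1$ and $P\equiv1$, which satisfy \eqref{adm}. So $h$ is admissible. Condition (a) holds, and Propositions \ref{uniq} and \ref{vadm} give $v\sim h$. \hfill$\Box$

\end{document}
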